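\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}
\title[Normal Derivative Behavior]{An Elementary Approach to Normal Derivative Behavior of OPUC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mart\'{\i}nez-Finkelshtein and Simon that
$\norm{\varphi_n'}_2/n\to1$ for weights with algebraic singularities. It uses no pointwise asymptotics,
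and it removes their Lipschitz hypothesis. We also give short proofs of their criteria involving
Verblunsky coefficients and mass points. On the other hand, we show that the limit relation can fail
for a bounded Szeg\H{o} weight.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Much of the work on derivatives of orthogonal polynomials on the unit circle (OPUC) concerns pointwise
behavior (see, e.g., \cite{Bad,Lub07,Nev}). Mart\'{\i}nez-Finkelshtein and Simon \cite{MFS} studied the
$L^2$ norm instead, and our aim is to simplify their analysis. As in \cite{OPUC1}, $\mu$ is a probability
measure on $\partial\bbD$ with infinite support, $\Phi_n$ and $\varphi_n$ are its monic and orthonormal
polynomials, and $\alpha_n=-\overline{\Phi_{n+1}(0)}$ are its Verblunsky coefficients. We write
$\norm{\cdot}$ for the norm of $L^2(d\mu)$, and $P^*(z)=z^n\,\overline{P(1/\bar z)}$ when $P$ is regarded
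as a polynomial of degree at most $n$.

\begin{definition}[\cite{MFS}]
The measure $\mu$ is called {\it normal\/} if $\norm{\varphi_n'}/n\to1$.
\end{definition}

The analysis of weights in \cite{MFS} culminates in their Theorem~10.1, which is the case of Lipschitz
$g$ in the following result.

\begin{theorem}\label{T1.1}
Let $\zeta_1,\dots,\zeta_m$ be distinct points of $\partial\bbD$ and let $a_1,\dots,a_m>-\frac12$.
Let $g>0$ be measurable, with $g$ and $1/g$ bounded, and scaled so that
\begin{equation}\label{1.1}
d\mu=g(e^{i\theta})\prod_{k=1}^m\abs{e^{i\theta}-\zeta_k}^{2a_k}\,\frac{d\theta}{2\pi}
\end{equation}
has mass one. Then $\mu$ is normal.
\end{theorem}

The proof in \cite{MFS} first treats constant $g$. It combines the Bessel function asymptotics of
\cite{MFMS}, which come from a Riemann--Hilbert analysis, with a convergence theorem of
Golinskii--Khrushchev \cite{GK}. It then inserts $g$ using the comparative asymptotics of
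M\'at\'e--Nevai--Totik \cite{MNT}. We need none of these. The polynomials $\Phi_n^*$ form a Cauchy
sequence in $L^2(d\mu)$, so a Bernstein inequality in that space forces their derivatives to be $o(n)$.
We prove both ingredients in full, from the Pythagorean theorem and Parseval's identity.

The tools have a history. That Bernstein's inequality turns convergence of polynomials into an $o(n)$
bound on derivatives is a classical device of approximation theory, and a form of it for Lebesgue measure
underlies \cite[Sect.~5]{MFS}. For the passage from asymptotics of orthogonal polynomials to those of
their derivatives, see Nevai \cite{Nev}, Lubinsky \cite{Lub07}, and Levin--Lubinsky \cite{LL}, who also
consider $L^2$ norms on the line. The weighted inequality we use is a special case of a theorem of
Mastroianni--Totik \cite{MT}. Our direct proof of it follows the familiar method of Cauchy estimates at
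distance about $1/n$ from the circle (compare \cite{Lub01}). The point of this note is that these tools
suffice.

The paper is arranged as follows. Sections~\ref{s2} and \ref{s3} contain the entire proof of
Theorem~\ref{T1.1}. Sections~\ref{s4} and \ref{s5}, which do not use Section~\ref{s3}, treat the four
results singled out in the abstract of \cite{MFS}: the necessity of $\alpha_n\to0$, normality for summable
and for sparse $\alpha_n$, and the loss of normality when a mass point is added. Section~\ref{s6} gives a
counterexample to \cite[Thm.~5.1]{MFS}, on bounded Szeg\H{o} weights, so that statement offers no shortcut
to Theorem~\ref{T1.1} even when all $a_k\ge0$. Numbered references to \cite{MFS} are to the version dated
August~23, 2010.

\section{Generalities}\label{s2}

This section reduces normality to two inequalities. Put $x_0=0$ and $x_n=\norm{(\varphi_n^*)'}/n$.
We first rederive \cite[Prop.~1.1]{MFS}. If $\varphi_n=\sum c_jz^j$, then
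$n\varphi_n-z\varphi_n'=\sum(n-j)c_jz^j$ and $(\varphi_n^*)'=\sum(n-j)\bar c_jz^{n-1-j}$, so
\begin{equation}\label{2.1}
\abs{n\varphi_n-z\varphi_n'}=\abs{(\varphi_n^*)'}\qquad\text{on }\partial\bbD
\end{equation}
Having degree less than $n$, the polynomial $n\varphi_n-z\varphi_n'$ is orthogonal to $\varphi_n$. Hence
\begin{equation}\label{2.2}
\norm{\varphi_n'/n}^2=1+x_n^2
\end{equation}
and $\mu$ is normal exactly when $x_n\to0$.

\begin{theorem}\label{T2.1}
Suppose that
\begin{itemize}
\item[{\rm(a)}] $c\equiv\inf_n\norm{\Phi_n}>0$;
\item[{\rm(b)}] there is a constant $B$ with $\norm{P'}\le Bn\norm{P}$ for all $n$ and all polynomials
$P$ of degree at most $n$.
\end{itemize}
Then $\mu$ is normal.
\end{theorem}

\begin{proof}
Let $\ell\le n$. The polynomial $\Phi_\ell^*-\Phi_n^*$ vanishes at $0$, and $\Phi_n^*$ is orthogonal to
$z,\dots,z^n$. Therefore
\[
\norm{\Phi_\ell^*-\Phi_n^*}^2=\norm{\Phi_\ell}^2-\norm{\Phi_n}^2
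\]
In particular, $\norm{\Phi_n}$ decreases to $c$. Applying (b) to $\Phi_n^*-\Phi_\ell^*$ gives
\[
c\,x_n\le\frac{\norm{(\Phi_n^*)'}}{n}
\le\frac{\norm{(\Phi_\ell^*)'}}{n}+B\bigl(\norm{\Phi_\ell}^2-c^2\bigr)^{1/2}
\]
Let $n\to\infty$ and then $\ell\to\infty$.
\end{proof}

\begin{remarks}
1. By Szeg\H{o}'s theorem, (a) is the Szeg\H{o} condition. By \cite{MT}, (b) holds for every doubling
weight, that is, whenever $\mu$ is absolutely continuous and $\mu(2I)\le C\mu(I)$ for all arcs $I$.
So every doubling Szeg\H{o} weight is normal. We do not use either theorem below.

\smallskip
2. Higher derivatives, whose behavior is left unclear in \cite{MFS}, come for free. By (b),
$T=\frac zn\frac{d}{dz}$ has norm at most $B$ on polynomials of degree at most $n$, and by \eqref{2.1},
$\norm{(T-1)\varphi_n}=x_n$. Since $n^{-k}z^k\varphi_n^{(k)}=\prod_{j=0}^{k-1}(T-\frac jn)\varphi_n$,
(a) and (b) imply $\norm{\varphi_n^{(k)}}/n^k\to1$ for each $k$.
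\end{remarks}

\section{Algebraic Singularities}\label{s3}

Here we check (a) and (b) for the measure \eqref{1.1}. The letter $C$ denotes constants that depend only
on $\mu$. Put $L=3m+3$ and, for $u\in\bbC$ and $r\ge0$,
\[
W(u)=\prod_{k=1}^m\abs{u-\zeta_k}^{2a_k},\qquad
M(P,r)=\int_0^{2\pi}\abs{P(re^{i\theta})}^2\,W(re^{i\theta})\,\frac{d\theta}{2\pi}
\]

\begin{lemma}\label{L3.1}
If $n\ge1$, $\deg P\le n$, and $0\le r\le1+L/n$, then $M(P,r)\le C\norm{P}^2$.
\end{lemma}

\begin{proof}
In $\bbD$, $\abs{P}^2W$ is the squared modulus of the analytic function
$P(u)\prod_k(1-\bar\zeta_ku)^{a_k}$. By Parseval's identity, $M(P,r)$ is nondecreasing on $[0,1)$.
It tends to $M(P,1)$ as $r\uparrow1$ by dominated convergence, because
$\frac12\abs{e^{i\theta}-\zeta_k}\le\abs{re^{i\theta}-\zeta_k}\le2$. So $M(P,r)\le M(P,1)$ for $r\le1$.

For $1<r\le1+L/n$, reflection in the circle and the case just proved give
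\[
M(P,r)=r^{2n+2\sum a_k}M(P^*,1/r)\le CM(P^*,1)=CM(P,1)
\]
Finally, $M(P,1)\le C\norm{P}^2$ since $1/g$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Since $M(\Phi_n^*,0)=1$, the lemma gives (a).

For (b), we may assume $n$ is large, because differentiation is bounded on each finite-dimensional space
of polynomials. Let $\deg P\le n$, $h=1/n$, and
\[
\Omega=\{u\mid 1-Lh\le\abs{u}\le1+Lh,\ \abs{u-\zeta_k}\ge h\text{ for all }k\}
\]
Fix $z\in\partial\bbD$. One of the $m+1$ disjoint annuli $3jh<\abs{u-z}<3(j+1)h$, $0\le j\le m$,
contains no $\zeta_k$. For this $j$, the circles $\abs{u-z}=s$ with $(3j+1)h\le s\le(3j+2)h$ lie in
$\Omega$. By Parseval's identity, the mean of $\abs{P}^2$ over each of them is at least
$s^2\abs{P'(z)}^2$. Integrating against $2\pi s\,ds$, we get, with $dA$ area measure,
\begin{equation}\label{3.1}
h^4\abs{P'(z)}^2\le\int_{\{u\in\Omega\,\mid\,\abs{u-z}\le Lh\}}\abs{P(u)}^2\,dA(u)
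\end{equation}

For $u\in\Omega$, let $I_u=\{z\in\partial\bbD\mid\abs{z-u}\le Lh\}$, an arc of length at most $Ch$.
We claim that
\begin{equation}\label{3.2}
\mu(I_u)\le Ch\,W(u)
\end{equation}
Let $\zeta_k$ be a singular point nearest to $u$ and put $d=\abs{u-\zeta_k}\ge h$. For $n$ large, the
other factors of $W$ lie between two positive constants on $I_u\cup\{u\}$. As $g$ is bounded, it is enough
to show that
\[
\int_{I_u}\abs{z-\zeta_k}^{2a_k}\,\abs{dz}\le Ch\,d^{2a_k}
\]
If $d\ge2Lh$, this holds because $d/2\le\abs{z-\zeta_k}\le2d$ on $I_u$. If $h\le d<2Lh$, then $I_u$ lies
within $3Lh$ of $\zeta_k$. Since $2a_k>-1$, the integral is then at most $Ch^{1+2a_k}$, and $h$ is
comparable to $d$. This proves \eqref{3.2}.

Now integrate \eqref{3.1} against $d\mu(z)$. By Fubini's theorem, \eqref{3.2}, and Lemma~\ref{L3.1},
\begin{align*}
h^4\norm{P'}^2&\le\int_\Omega\abs{P(u)}^2\mu(I_u)\,dA(u)\\
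&\le Ch\int_{1-Lh}^{1+Lh}M(P,r)\,r\,dr\le Ch^2\norm{P}^2
\end{align*}
This is (b), and Theorem~\ref{T2.1} applies.
\end{proof}

\section{Conditions on the Verblunsky Coefficients}\label{s4}

We return to general $\mu$. In \cite{MFS}, necessity of $\alpha_n\to0$ and normality for summable and for
sparse coefficients each occupy a section. All three are contained in the next result. Put
\[
\varepsilon_n=\frac1n\sum_{j=0}^{n-1}(j+1)\abs{\alpha_j}
\]

\begin{theorem}\label{T4.1}
{\rm(i)} For all $n\ge1$, $\abs{\alpha_{n-1}}\le x_n$. So normality implies $\alpha_n\to0$.

{\rm(ii)} If $\varepsilon_n\to0$, then $\mu$ is normal.
\end{theorem}

\begin{remark}
The condition $\varepsilon_n\to0$ appears in \cite[Thm.~4.2]{MFS} together with two further hypotheses.
The idea of differentiating the Szeg\H{o} recursion is also from \cite{MFS}.
\end{remark}

\begin{proof}
(i) The coefficient of $z^{n-1}$ in $(\Phi_n^*)'$ is $-n\alpha_{n-1}$. By the minimum property of
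$\Phi_{n-1}$,
\[
\norm{(\Phi_n^*)'}\ge n\abs{\alpha_{n-1}}\,\norm{\Phi_{n-1}}\ge n\abs{\alpha_{n-1}}\,\norm{\Phi_n}
\]

(ii) The Szeg\H{o} recursion \cite[Sect.~1.5]{OPUC1} reads
$\rho_j\varphi_{j+1}^*=\varphi_j^*-\alpha_jz\varphi_j$, with $\rho_j=(1-\abs{\alpha_j}^2)^{1/2}$.
By \eqref{2.2}, $\norm{(z\varphi_j)'}\le(j+1)(1+x_j)$, so
\[
\rho_j(j+1)x_{j+1}\le jx_j+(j+1)\abs{\alpha_j}(1+x_j)
\]
Since $\abs{\alpha_j}\le\varepsilon_{j+1}\to0$, we have $\rho_j^{-1}\le1+C\abs{\alpha_j}$ for all $j$. Thus
\[
(j+1)x_{j+1}-jx_j\le C(j+1)\abs{\alpha_j}(1+x_j)
\]
and summing over $j<n$ gives
\begin{equation}\label{4.1}
x_n\le C\varepsilon_n\Bigl(1+\max_{j<n}x_j\Bigr)
\end{equation}
Once $C\varepsilon_n\le\frac12$, this yields $x_n\le\max(1,x_0,\dots,x_{n-1})$. So the $x_n$ are bounded,
and then \eqref{4.1} shows that $x_n\to0$.
\end{proof}

\begin{corollary}[{\cite[Thms.~4.1 and 6.1]{MFS}}]\label{C4.2}
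Each of the following implies that $\mu$ is normal.
\begin{itemize}
\item[{\rm(i)}] $\sum_j\abs{\alpha_j}<\infty$.
\item[{\rm(ii)}] $\alpha_j\to0$, and $\alpha_j=0$ unless $j+1$ belongs to a sequence of integers
$0<N_1<N_2<\cdots$ with $\limsup N_k/N_{k+1}<1$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i), $\varepsilon_n\to0$ by dominated convergence. In case (ii), $q=\sup_kN_k/N_{k+1}<1$, so
$\sum_{N_k\le n}N_k\le n/(1-q)$. Hence
$\limsup\varepsilon_n\le(1-q)^{-1}\sup_{j\ge J}\abs{\alpha_j}$ for every $J$.
\end{proof}

\begin{remark}
In case (i), \cite{MFS} also obtains $\norm{(\varphi_n^*)'}_\infty/n\to0$. This follows from the argument
of Theorem~\ref{T2.1}, with the classical inequality $\norm{P'}_\infty\le n\norm{P}_\infty$ in place of (b).
Indeed, $c=\prod_j\rho_j>0$, and $\Phi_n^*$ converges uniformly because
$\norm{\Phi_{n+1}^*-\Phi_n^*}_\infty\le\abs{\alpha_n}\prod_j(1+\abs{\alpha_j})$.
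\end{remark}

\section{Addition of Mass Points}\label{s5}

For $t>0$, let $\nu_t=(\mu+t\delta_1)/(1+t)$. We show that one bound on the Christoffel function
\begin{equation}\label{5.1}
\lambda_n(\mu)\equiv\min_{\substack{\deg P<n\\ P(1)=1}}\int\abs{P}^2\,d\mu
=\biggl(\,\sum_{j=0}^{n-1}\abs{\varphi_j(1;d\mu)}^2\biggr)^{-1}
\end{equation}
rules out normality of $\nu_t$. (The equality in \eqref{5.1} is the Schwarz inequality.)

\begin{theorem}\label{T5.1}
If $\liminf n\lambda_n(\mu)<\infty$, then no $\nu_t$ is normal. This applies if
\begin{itemize}
\item[{\rm(i)}] $\inf_n\abs{\varphi_n(1;d\mu)}>0$, or
\item[{\rm(ii)}] $d\mu\le C\,d\theta$ on a neighborhood of $1$.
\end{itemize}
\end{theorem}

\begin{remark}
Cases (i) and (ii) contain the nonnormality assertions of Theorems~7.3 and 7.5 of \cite{MFS}, under fewer
hypotheses. We do not reproduce the finer asymptotic estimates of their Theorem~7.3.
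\end{remark}

\begin{proof}
Let $\varphi_n$ and $x_n$ refer to $\nu_t$, and put $p_n=\abs{\varphi_n(1)}$ and $\gamma=t/(1+t)$.
By definition, $\lambda_n(\nu_t)=\gamma+(1-\gamma)\lambda_n(\mu)$. So \eqref{5.1} gives
$\sum_{j=0}^\infty p_j^2\le1/\gamma$ and
\begin{equation}\label{5.2}
\sum_{j=n}^\infty p_j^2\le\frac1\gamma-\frac1{\lambda_n(\nu_t)}\le\frac{\lambda_n(\mu)}{\gamma^2}
\end{equation}
The Christoffel--Darboux formula \cite[Sect.~2.2]{OPUC1} says that, for real $r$,
\[
(1-r^2)\sum_{j=0}^{n-1}\abs{\varphi_j(r)}^2=\abs{\varphi_n^*(r)}^2-\abs{\varphi_n(r)}^2
\]
Differentiate at $r=1$. Using $p_0=1$, \eqref{2.1}, and $\gamma^{1/2}\abs{(\varphi_n^*)'(1)}\le nx_n$,
we find
\[
1\le p_n\bigl(\abs{\varphi_n'(1)}+\abs{(\varphi_n^*)'(1)}\bigr)\le np_n\bigl(p_n+2\gamma^{-1/2}x_n\bigr)
\]
If $\nu_t$ is normal, the last factor tends to $0$, so $np_n\to\infty$. Then
$n\sum_{j\ge n}p_j^2\to\infty$, and \eqref{5.2} forces $n\lambda_n(\mu)\to\infty$.

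In case (i), $\lambda_n(\mu)=O(1/n)$ by \eqref{5.1}. In case (ii), the same bound comes from the trial
polynomial $P=n^{-1}\sum_{j<n}z^j$, for which $\int\abs{P}^2\frac{d\theta}{2\pi}=1/n$ and
$\abs{P(z)}\le2/(n\abs{z-1})$ on $\partial\bbD$.
\end{proof}

\section{Bounded Szeg\H{o} Weights}\label{s6}

Theorem~5.1 of \cite{MFS} states that $w\frac{d\theta}{2\pi}$ is normal whenever $w$ is bounded and
$\log w$ is integrable. Its proof uses convergence of $\Phi_n^*$ in $L^2(d\theta)$, whereas the Szeg\H{o}
condition gives convergence in $L^2(d\mu)$. The two are equivalent if $1/w$ is also bounded. Without some
such hypothesis the statement fails, because a narrow bump in $w$ can imitate a mass point.

\begin{example}\label{E6.1}
Choose disjoint arcs $\{z_ke^{i\theta}\mid\abs{\theta}\le2^{-k}\}$, $k\ge1$, in $\partial\bbD$. Let
\[
w(z_ke^{i\theta})=2^{-18k}\qquad\text{if }2^{-6k}<\abs{\theta}\le2^{-k}
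\]
and let $w=1$ elsewhere. Then $w\le1$, and $\log w$ is integrable since $\sum k2^{-k}<\infty$.
Let $d\mu$ be $w\,d\theta$, normalized.

Suppose $\mu$ were normal. Then $\norm{\varphi_j'}\le Cj$. Expanding in the $\varphi_j$ and using the
Schwarz inequality, we would get
\begin{equation}\label{6.1}
\norm{P'}\le C(\deg P)^{3/2}\norm{P}
\end{equation}
for all polynomials $P$.

Take $k$ large and rotate so that $z_k=1$. Put $s=2^{-k}$, $n=s^{-3}$, and
\[
P(z)=(z-1)\Bigl(\frac{1+z}{2}\Bigr)^n
\]
For $\abs{\theta}\le\pi$, we have $\abs{P(e^{i\theta})}^2\le\theta^2e^{-n\theta^2/4}$. The regions
$\abs{\theta}\le s^6$ and $s^6<\abs{\theta}\le s$ each contribute $O(s^{18})$ to $\norm{P}^2$, and the rest
of the circle contributes $O(e^{-1/(4s)})$. So $\norm{P}\le Cs^9$. For $\abs{\theta}\le s^6$, on the other
hand, $w=1$ and
\[
\abs{P'(e^{i\theta})}\ge\cos^n(\theta/2)-\tfrac12n\abs{\theta}\ge\tfrac12
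\]
so $\norm{P'}\ge s^3/C$. Thus $\norm{P'}/\norm{P}\ge n^2/C$, which contradicts \eqref{6.1} as $k\to\infty$.
\qed
\end{example}

The application made in \cite[Sect.~5]{MFS}, to bounded weights of Jacobi type, remains true: it is the
case $a_k>0$ of Theorem~\ref{T1.1}.

\end{document}
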